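\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\semi}{\mathbb S}
\newcommand{\JJ}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\OR}{\mathcal{OR}}
\DeclareMathOperator{\lfix}{lfix}
\DeclareMathOperator{\rfix}{rfix}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title[Unitriangular matrices over idempotent semirings]
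{On the representation theory of unitriangular matrices over idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denton, Hivert, Schilling, and Thi\'ery showed that the Cartan matrix and the
quiver of a finite $\JJ$-trivial monoid are obtained by counting its elements,
and asked for a statistic doing the same for the whole radical filtration. We
solve this problem for the monoid of unitriangular matrices over an arbitrary
finite idempotent semiring, and we determine all the extension groups between
its simple modules.

Both results rest on a factorization of the monoid algebra as an ordered
product of incidence algebras, whose intervals are concept lattices. The
heights of these lattices give the radical layers, and their cohomology gives
the extension groups. For $n\times n$ Boolean matrices, the Loewy length is
$\lfloor (n-1)^2/4\rfloor+1$, the global dimension is of order $n^2$, and the
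cohomology of every finite simplicial complex occurs for some $n$. The quiver
is the transitive reduction of the Cartan matrix, as those authors had observed
for $n\le 6$.

We also prove their conjecture on orthogonal idempotents for monoids of order
preserving regressive functions, in its strong form and for every finite poset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Norton's description of the representations of the $0$-Hecke
algebra~\cite{Norton} was placed in a general setting by Denton, Hivert,
Schilling, and Thi\'ery~\cite{DHST}. They attach to each element $x$ of a finite
$\JJ$-trivial monoid $M$ two idempotents $\lfix(x)$ and $\rfix(x)$. Counting all
elements according to these idempotents gives the Cartan matrix of $\K M$, and
counting suitably irreducible ones gives the quiver. Margolis and
Steinberg~\cite{MS} later found the quiver of every finite monoid with a basic
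complex algebra.

The quiver records only the first layer of the radical, and only the first
extension groups. Going further has required special structure. The algebra of
nondecreasing parking functions is an incidence algebra~\cite{HT}. The
extension groups of a left regular band are given by poset
cohomology~\cite{MSS}. The global dimension is known for the monoids of all
functions~\cite{Steinberg} and all partial functions~\cite{Stein} on a finite
set, in characteristic zero. For $\JJ$-trivial monoids,
\cite[Section~3.7.2]{DHST} poses the problem of finding a statistic $r$ on $M$
which indexes all the radical layers, and solves it for dihedral $0$-Hecke
monoids.

Our main goal is to determine the radical layers and the extension groups for
the monoid $\U_n(\semi)$ of unitriangular matrices over a finite idempotent
semiring~$\semi$. The Boolean case $\U_n$ is of particular interest, since
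by a theorem of Straubing~\cite{Straubing} a finite monoid is $\JJ$-trivial
exactly when it divides some $\U_n$. The simple modules of the monoid of all
Boolean matrices were determined by Bouc and Th\'evenaz~\cite{BT}. For $\U_n$, it
is shown in~\cite[Section~3.7.5]{DHST} that the Cartan matrix is unitriangular,
and observed by computer, for $n\le6$, that the quiver is its transitive
reduction.

We define $n$ partial orders $\preceq_1,\dots,\preceq_n$ on the idempotents of
$\U_n(\semi)$, and show that the elements of the monoid are in bijection with
the sequences of idempotents
\[
  P_n\preceq_n P_{n-1}\preceq_{n-1}\cdots\preceq_1P_0 .
\]
This bijection lifts to a factorization of the monoid algebra, of
Poincar\'e--Birkhoff--Witt type (Theorem~\ref{theorem.pbw}). The radical layer of
an element is the sum of the heights of its $n$ intervals
(Theorem~\ref{theorem.radical}). The extension groups are read off from the
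sequences in which the orders are used the other way round, with heights
replaced by cohomology (Theorem~\ref{theorem.ext}). In particular the
dimensions of the radical layers do not depend on the field, whereas those of
the extension groups do.

A second goal is to settle the conjecture of~\cite[Section~4.4]{DHST}. It
concerns explicit products in the algebra of order preserving regressive
functions on a meet semi-lattice, modelled on Denton's construction for the
$0$-Hecke algebra~\cite{Denton}, and asserts that high powers of them are
primitive orthogonal idempotents. We show that no powers are needed, and that
the construction works for any finite poset (Theorem~\ref{theorem.OR}).

Our results do not cover the radical filtration of the $0$-Hecke algebra, for
which the problem of~\cite{DHST} is left open. The method depends on the absence
of oriented cycles in the quiver.

Section~\ref{section.background} fixes notation and recalls the results that we
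use. Section~\ref{section.main} contains the representation theory of
$\U_n(\semi)$, with $\U_n$ as running example. Section~\ref{section.OR}, which
can be read independently, treats order preserving regressive functions.

\section{Background and Notation}
\label{section.background}

Throughout, $\K$ is an arbitrary field, modules are right modules, and
$[n]=\{1,\dots,n\}$. The \emph{height} $\hgt L$ of a finite lattice is the number
of steps in a longest chain.

\subsection{$\JJ$-trivial monoids}
\label{ss.jtrivial}

In a finite monoid $M$, write $x\le_\JJ y$ when $x\in MyM$. The monoid is
\emph{$\JJ$-trivial} if this relation is a partial order. We use the following
facts on such monoids from~\cite[Sections~3.1--3.4]{DHST}.

The simple $\K M$-modules $S_e$ have dimension one and are indexed by the
idempotents $e$ of $M$. There is a corresponding decomposition $1=\sum_ef_e$ into
primitive orthogonal idempotents, with
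\begin{equation}
  \label{equation.f}
  f_e\in e+\K\{x\mid x<_\JJ e\}.
\end{equation}
For $x\in M$, the set $\{u\mid ux=x\}$ has a $\JJ$-smallest element $\lfix(x)$,
and $\{u\mid xu=x\}$ has a $\JJ$-smallest element $\rfix(x)$. Both are
idempotent. We put
\[
  C_{e,e'}:=\{x\in M\mid \lfix(x)=e,\ \rfix(x)=e'\}.
\]

\subsection{Unitriangular matrices}

Let $\semi$ be a finite semiring with $0$ and $1$, not necessarily commutative,
which is \emph{idempotent}: $s+s=s$ for all $s$. It is a lattice for the order
defined by $s\le t$ if $s+t=t$. We order vectors and matrices entrywise.
Examples are the Boolean semiring, finite distributive lattices, truncated
tropical semirings, and the power set of a finite monoid.

Let $\U_n(\semi)$ be the monoid of upper triangular $n\times n$ matrices over
$\semi$ with ones on the diagonal. In this monoid a product dominates each of
its factors. Hence $R\le_\JJ R'$ implies $R\ge R'$, and $\U_n(\semi)$ is
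$\JJ$-trivial. For $b\in[n]$, we single out three blocks of a matrix $R$:
\[
  \col_bR:=(R_{ab})_{a<b},\qquad
  \row_bR:=(R_{bd})_{d>b},\qquad
  T_bR:=(R_{ad})_{a<b<d}.
\]
Given a matrix $T$ and a row $y$, let $T/y$ be the largest column $x$ such that
$xy\le T$. Given a column $x$, let $x\backslash T$ be the largest row $y$ such
that $xy\le T$. These exist because the solutions are closed under sums.

The equation $XR=R$ holds if and only if $X_{ab}R_{bd}\le R_{ad}$ for all
$a<b\le d$, and $\lfix(R)$ is its largest solution. Together with the symmetric
statement, this gives
\begin{equation}
  \label{equation.fix}
  \begin{aligned}
  \col_b\lfix(R)&=\col_bR\wedge(T_bR/\row_bR),\\
  \row_b\rfix(R)&=\row_bR\wedge(\col_bR\backslash T_bR).
  \end{aligned}
\end{equation}
The Boolean case appears in~\cite[Section~3.7.5]{DHST}, and the analogous
idempotents over idempotent semifields are studied in~\cite{GJN}.

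\subsection{Concept lattices}

Let $u$ be a column, $v$ a row, and $T$ a matrix of the same size as $uv$. A
\emph{concept} of $(u,v,T)$ is a maximal pair $(x,y)$ subject to $x\le u$,
$y\le v$, and $xy\le T$. Equivalently,
\begin{equation}
  \label{equation.concept}
  x=u\wedge(T/y)\qquad\text{and}\qquad y=v\wedge(x\backslash T).
\end{equation}
Each of $x$ and $y$ determines the other, and $y$ decreases when $x$ increases.
The concepts are the closed pairs of a Galois connection, so they form a
lattice $L(u,v,T)$ when ordered by their first component. For the Boolean
semiring, this is the usual concept lattice of a binary relation~\cite{GW}.

\begin{definition}
  For $R\in\U_n(\semi)$, set
  \[
    L_b(R):=L(\col_bR,\row_bR,T_bR)
    \qquad\text{and}\qquad
    r(R):=\sum_{b=1}^n\hgt L_b(R).
  \]
\end{definition}

\begin{example}[Boolean matrices]
  \label{example.boolean}
  View $R\in\U_n$ as a digraph on $[n]$, ignoring loops. Then $\hgt L_b(R)$ is the
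  largest $h$ for which there are paths $a_i\to b\to d_i$, $1\le i\le h$, with
  \begin{equation}
    \label{equation.triangular}
    a_i\not\to d_i\quad\text{for all $i$},\qquad a_i\to d_j\quad\text{for $i<j$}.
  \end{equation}
  Indeed, identify Boolean vectors with sets. From a chain of concepts
  $(x_0,y_0)<\dots<(x_h,y_h)$, pick $a_i\in x_i\setminus x_{i-1}$ and
  $d_i\in y_{i-1}$ with $a_i\not\to d_i$. Conversely,
  given~\eqref{equation.triangular}, the concepts generated by the sets
  $\{a_1,\dots,a_i\}$, $0\le i\le h$, form a strict chain. Thus $r(R)$ measures
  how far $R$ is from being transitive.
\end{example}

\subsection{Incidence algebras}

For a finite lattice $L$, put $H_L(z):=1$ if $|L|=1$, and otherwise
\[
  H_L(z):=\sum_{q\ge1}\dim\widetilde H^{q-2}(\overline L;\K)\,z^q .
\]
Here $\overline L$ is the order complex of $L$ with its top and bottom removed,
and $\widetilde H^{-1}(\emptyset;\K)=\K$. Note that $\deg H_L\le\hgt L$.

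Let $B$ be the incidence algebra of a finite poset whose intervals are
lattices. It is classical~\cite{Cibils,IZ} that
\begin{equation}
  \label{equation.incidence}
  \sum_q\dim\Ext^q_B(S_x,S_y)\,z^q=
  \begin{cases}
    H_{[x,y]}(z)&\text{if $x\le y$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

\section{Representation theory of $\U_n(\semi)$}
\label{section.main}

In this section $A:=\K\,\U_n(\semi)$, and the letters $P$ and $Q$ denote
idempotent matrices. An expression $P+Q$ always means the entrywise sum in
$\U_n(\semi)$. Section~\ref{ss.moves} introduces the orders $\preceq_b$, and
Section~\ref{ss.paths} encodes matrices by paths of idempotents. The
factorization of $A$ is proved in Section~\ref{ss.pbw}. From it we derive the
radical filtration in Section~\ref{ss.radical} and the extension groups in
Section~\ref{ss.ext}. Section~\ref{ss.boolean} specializes to Boolean matrices.

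\subsection{Moves between idempotents}
\label{ss.moves}

\begin{definition}
  For $b\in[n]$, write $P\preceq_bQ$ if $P$ and $Q$ agree outside row $b$ and
  column $b$ and, with $T:=T_bP=T_bQ$,
  \begin{equation}
    \label{equation.move}
    \col_bP=\col_bQ\wedge(T/\row_bP),\qquad
    \row_bQ=\row_bP\wedge(\col_bQ\backslash T).
  \end{equation}
  If moreover $P\ne Q$, we call $P\prec_bQ$ a \emph{move at $b$}.
\end{definition}

In the Boolean case the idempotents are posets, and a move at $b$ pushes the
vertex $b$ upward: it gains elements below and loses elements above.

\begin{lemma}
  \label{lemma.interval}
  The relation $\preceq_b$ is a partial order. If $P\preceq_bQ$, then
  $P'\mapsto(\col_bP',\row_bP')$ is an isomorphism from the interval $[P,Q]_b$
  to $L(\col_bQ,\row_bP,T_bP)$. In particular, a move at $b$ strictly increases
  column $b$ and strictly decreases row~$b$.
\end{lemma}
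\begin{proof}
  Reflexivity follows from $\col_bP\cdot\row_bP\le T_bP$. Antisymmetry holds
  since the column increases and the row decreases. If
  $P\preceq_bP'\preceq_bQ$, then $T/\row_bP\le T/\row_bP'$, so
  \[
    \col_bP=\col_bQ\wedge(T/\row_bP')\wedge(T/\row_bP)=\col_bQ\wedge(T/\row_bP).
  \]
  The same computation for rows gives transitivity.

  Let $P\preceq_bQ$, and put $u=\col_bQ$ and $v=\row_bP$. Consider the matrices
  \begin{equation}
    \label{equation.blocks}
    \langle x,y\rangle:=\begin{pmatrix}D&x&T\\0&1&y\\0&0&D'\end{pmatrix},
  \end{equation}
  where $D$, $D'$, and $T$ are the blocks common to $P$ and $Q$. Since $P$ and $Q$
  are idempotent,
  \begin{equation}
    \label{equation.absorb}
    D^2=D,\quad D'^2=D',\quad DT=T=TD',\quad Du=u,\quad vD'=v.
  \end{equation}
  If $\langle x,y\rangle$ lies in $[P,Q]_b$, then~\eqref{equation.move} shows that
  $(x,y)$ satisfies~\eqref{equation.concept}.

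  Conversely, let $(x,y)$ be a concept. By~\eqref{equation.absorb}, the pair
  $(Dx,yD')$ satisfies the three inequalities defining concepts. It dominates
  $(x,y)$, hence equals it, and so $\langle x,y\rangle$ is idempotent. If
  $(x,y)\le(x',y')$ are concepts, then
  $x\le x'\wedge(T/y)\le u\wedge(T/y)=x$, and likewise
  $y'=y\wedge(x'\backslash T)$. Thus
  $\langle x,y\rangle\preceq_b\langle x',y'\rangle$. Finally, $P$ and $Q$
  correspond to the bottom and top concepts.
\end{proof}

A \emph{walk} is a nonempty sequence of consecutive moves. The next lemma will
be used repeatedly: the extreme positions of the moves in a walk can be
recovered from its endpoints.

\begin{lemma}
  \label{lemma.span}
  Consider a walk from $P$ to $Q$, with moves at $b_1,\dots,b_k$. Then
  \[
    \min_ib_i=\min\{d\mid \col_dQ\not\le\col_dP\},\qquad
    \max_ib_i=\max\{a\mid \row_aP\not\le\row_aQ\}.
  \]
  In particular $P\ne Q$.
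\end{lemma}
\begin{proof}
  An entry $(a,d)$ changes only under moves at $a$ or at $d$. Let $b=\min_ib_i$.
  The columns $d<b$ therefore never change. Column $b$ changes only under moves
  at $b$, each of which strictly increases it. This proves the first formula,
  and the second is symmetric.
\end{proof}

When there is a walk from $P$ to $Q$, we call the interval
$[\min_ib_i,\max_ib_i]$ the \emph{span} of $(P,Q)$.

\subsection{Matrices as paths}
\label{ss.paths}

A \emph{descending path} and an \emph{ascending path} from $P$ to $Q$ are,
respectively, sequences of idempotents of the forms
\begin{align*}
  P&=P_n\preceq_nP_{n-1}\preceq_{n-1}\cdots\preceq_1P_0=Q,\\
  P&=P_0\preceq_1P_1\preceq_2\cdots\preceq_nP_n=Q.
\end{align*}

\begin{proposition}
  \label{proposition.paths}
  The descending paths from $P$ to $Q$ are in bijection with $C_{P,Q}$. The path
  of $R\in C_{P,Q}$ is given, for $a<d$, by
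  \begin{equation}
    \label{equation.path}
    (P_b)_{ad}=
    \begin{cases}
      P_{ad}&\text{if $d\le b$,}\\
      R_{ad}&\text{if $a\le b<d$,}\\
      Q_{ad}&\text{if $b<a$,}
    \end{cases}
  \end{equation}
  and its interval $[P_b,P_{b-1}]_b$ is isomorphic to $L_b(R)$.
\end{proposition}
\begin{proof}
  Along a descending path, the entry $(a,d)$ can change only in the steps
  $\preceq_d$ and $\preceq_a$. So the path has the form~\eqref{equation.path} for a
  unique $R\in\U_n(\semi)$. For matrices of this form, $P_b$ and $P_{b-1}$ agree
  outside row and column $b$, their block $T_b$ is $T_bR$, and
  \begin{align*}
    \col_bP_b&=\col_bP,&\row_bP_b&=\row_bR,\\
    \col_bP_{b-1}&=\col_bR,&\row_bP_{b-1}&=\row_bQ.
  \end{align*}
  By~\eqref{equation.fix}, the conditions~\eqref{equation.move} for all $b$ say
  exactly that $P=\lfix(R)$ and $Q=\rfix(R)$. Moreover, when $R\in C_{P,Q}$, the
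  block triangular matrices~\eqref{equation.path} are idempotent, because $P$ and
  $Q$ are and $PR=R=RQ$. The last assertion is Lemma~\ref{lemma.interval}.
\end{proof}

\begin{corollary}
  \label{corollary.single}
  If $P\preceq_bQ$, then $C_{P,Q}=\{P+Q\}$.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lemma.span}, a descending path from $P$ to $Q$ has no move at a
  position other than $b$. There is exactly one such path, and its matrix is
  $P+Q$.
\end{proof}

\begin{example}[Boolean matrices, continued]
  The digraph $R=\{12,23,34\}$ in $\U_4$ has $\lfix(R)=\{34\}$ and
  $\rfix(R)=\{12\}$. Omitting equalities, its path is
  $\{34\}\prec_3\{23\}\prec_2\{12\}$, and $r(R)=2$.
\end{example}

\subsection{Factorization of the monoid algebra}
\label{ss.pbw}

We now lift the bijection to $A$. Fix idempotents $f_P$ as
in~\eqref{equation.f}. For $P\preceq_bQ$, set $t(P,Q):=f_P\,(P+Q)\,f_Q$. For a
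matrix $R$ with path $P_n,\dots,P_0$, set
\[
  m_R:=t(P_n,P_{n-1})\,t(P_{n-1},P_{n-2})\cdots t(P_1,P_0).
\]

\begin{theorem}
  \label{theorem.pbw}
  For each $b$, the elements $t(P,Q)$ with $P\preceq_bQ$ form the standard basis
  of a subalgebra $A_b$ isomorphic to the incidence algebra of $\preceq_b$. The
  family $(m_R)_{R\in C_{P,Q}}$ is a basis of $f_PAf_Q$. Consequently, with
  $A_0:=\bigoplus_P\K f_P$, multiplication is a linear isomorphism
  \[
    A_n\otimes_{A_0}A_{n-1}\otimes_{A_0}\cdots\otimes_{A_0}A_1\longrightarrow A .
  \]
\end{theorem}

The main point is a triangularity property.

\begin{lemma}
  \label{lemma.triangular}
  For every $R$, one has $m_R\in R+\K\{R'\mid R'>R\}$.
\end{lemma}
\begin{proof}
  Let $R\in C_{P,Q}$ and $E_b:=P_b+P_{b-1}$. The entry $(c,d)$ of $E_b$ is $P_{cd}$
  if $d<b$, is $R_{cd}$ if $c\le b\le d$, and is $Q_{cd}$ if $b<c$.

  We first check that $E_n\cdots E_1=R$. Let $G_b$ be the matrix with the first
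  $b$ columns of $P$ and the remaining columns of $R$. Consider a term
  $(G_b)_{ac}(E_b)_{cd}$ of the product $G_bE_b$. If $d<b$, it is
  $P_{ac}P_{cd}\le P_{ad}$. If $d\ge b$, it is $P_{ac}R_{cd}$ or $R_{ac}Q_{cd}$, hence
  at most $R_{ad}$. Thus $G_bE_b\le G_{b-1}\le G_b+E_b\le G_bE_b$, and equality
  holds. Since $G_n=P$, $G_0=R$, and $PE_n=E_n$, the claim follows.

  By~\eqref{equation.f}, $m_R$ is a linear combination of products
  \begin{equation}
    \label{equation.term}
    Y_nE_nY_{n-1}E_{n-1}\cdots Y_1E_1Y_0,\qquad Y_b\ge P_b,
  \end{equation}
  all of which dominate $R$. The choice $Y_b=P_b$ for all $b$ has coefficient one,
  and it gives $R$ by Corollary~\ref{corollary.single}. It remains to show that no
  other choice does.

  Suppose that~\eqref{equation.term} equals $R$. Fix $b$, and write this product
  as $XYZ$ with $Y=Y_b$. Then $Y$, $XY$, and $YZ$ are all at most $R$. Furthermore
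  $X$ dominates $R$ in the columns $c>b$, and $Z$ dominates $R$ in the rows
  $d\le b$. Consider an entry $Y_{cd}$ with $c<d$.
  \begin{itemize}
  \item If $d\le b$, then $Y_{cd}R_{de}\le R_{ce}$ for all $e\ge d$. So
    $Y_{cd}\le P_{cd}$ by~\eqref{equation.fix}.
  \item If $c\le b<d$, then $Y_{cd}\le R_{cd}$.
  \item If $b<c$, then $R_{ac}Y_{cd}\le R_{ad}$ for all $a\le c$. So
    $Y_{cd}\le Q_{cd}$ by~\eqref{equation.fix}.
  \end{itemize}
  Comparing with~\eqref{equation.path}, we get $Y\le P_b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.pbw}]
  By Lemma~\ref{lemma.triangular}, the $m_R$ form a basis of $A$. As
  $m_R\in f_PAf_Q$ for $R\in C_{P,Q}$, the second assertion follows. In particular,
  by Corollary~\ref{corollary.single}, $f_PAf_Q$ has dimension one when
  $P\preceq_bQ$.

  In that case put $E=P+Q$. If $YEY''=E$ with $Y\ge P$ and $Y''\ge Q$, then
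  $YE=E=EY''$, so $Y=P$ and $Y''=Q$. Hence $E$ has coefficient one in $t(P,Q)$. This
  gives $t(P,P)=f_P$. To prove that
  \begin{equation}
    \label{equation.product}
    t(P,P')\,t(P',Q)=t(P,Q)\qquad\text{for } P\preceq_bP'\preceq_bQ,
  \end{equation}
  it suffices to see that $E$ has coefficient one on the left as well.

  In the notation~\eqref{equation.blocks}, write $E=\langle u,v\rangle$ and
  $P'=\langle x,y\rangle$. The left side of~\eqref{equation.product} is a
  combination of products
  \[
    Y\,\langle x,v\rangle\,Y'\,\langle u,y\rangle\,Y'',
    \qquad Y\ge P,\quad Y'\ge P',\quad Y''\ge Q.
  \]
  By~\eqref{equation.absorb} and $xy\le T$, we have
  $\langle x,v\rangle\langle u,y\rangle=E$. So the choice $(P,P',Q)$ gives $E$.
  Suppose that some choice gives $E$. Then $Y=P$ and $Y''=Q$ as before. Also
  $P'\le Y'\le E$, so $Y'=\langle x',y'\rangle$ with $x\le x'\le u$ and
  $y\le y'\le v$. The upper right block of the product dominates $x'y$ and $xy'$,
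  so these are at most $T$. Since $(x,y)$ is a concept, $x'=x$ and $y'=y$.

  This proves~\eqref{equation.product}, and hence the first assertion. The last
  one restates that the descending paths index a basis of $A$.
\end{proof}

\begin{corollary}
  The Cartan matrix of $\U_n(\semi)$ is $Z_nZ_{n-1}\cdots Z_1$, where $Z_b$ is the
  zeta matrix of $\preceq_b$. It is unitriangular for a suitable ordering of the
  idempotents.
\end{corollary}
\begin{proof}
  The product counts descending paths, and by Lemma~\ref{lemma.span} there is no
  closed walk.
\end{proof}

\subsection{The radical filtration and the quiver}
\label{ss.radical}

We can now solve the problem of~\cite[Section~3.7.2]{DHST} for $\U_n(\semi)$.

\begin{theorem}
  \label{theorem.radical}
  For every $k\ge0$, the elements $m_R$ with $r(R)\ge k$ form a basis of
  $\rad^kA$. In particular, over any field,
  \[
    \dim f_P\big(\rad^kA/\rad^{k+1}A\big)f_Q=\big|\{R\in C_{P,Q}\mid r(R)=k\}\big|.
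  \]
\end{theorem}
\begin{proof}
  As there is no closed walk, $\bigoplus_{P\ne Q}f_PAf_Q$ is a nilpotent ideal with
  quotient $A_0$. It is therefore the radical. Call $t(P,Q)$ an \emph{arrow at $b$}
  if $Q$ covers $P$ for $\preceq_b$. Refine each interval of the path of $R$ to a
  longest chain. By Proposition~\ref{proposition.paths}
  and~\eqref{equation.product}, this writes $m_R$ as a product of $r(R)$ arrows.
  Hence the span $F^k$ of the $m_R$ with $r(R)\ge k$ is contained in $\rad^kA$. It
  also follows that $\rad^kA$ is spanned by products of at least $k$ arrows.

  We claim that any nonzero product of $k$ arrows, at positions $b_1,\dots,b_k$,
  lies in $F^k+\rad^{k+1}A$. We argue by induction on the number of pairs $i<j$
  with $b_i<b_j$.

  If there is no such pair, group together the arrows having the same position.
  By~\eqref{equation.product} the product is some $m_R$, and $r(R)\ge k$.

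  Otherwise two consecutive arrows $\alpha$ and $\beta$ have positions $a<b$. Say
  that $\alpha\beta\in f_PAf_Q$, and expand it on the $m_R$ with $R\in C_{P,Q}$. By
  Lemma~\ref{lemma.span}, the path of each such $R$ has a move at $a$ and a move at
  $b$. So either $r(R)\ge3$ and $m_R\in\rad^3A$, or $m_R$ is an arrow at $b$ followed
  by an arrow at $a$. Substituting in the product, the terms of the first kind
  fall in $\rad^{k+1}A$, and the induction hypothesis applies to those of the
  second kind.

  Thus $\rad^kA=F^k+\rad^{k+1}A$ for all $k$. Since the radical is nilpotent,
  $\rad^kA=F^k$.
\end{proof}

The \emph{Cartan graph} has an edge from $P$ to $Q\ne P$ whenever
$C_{P,Q}\ne\emptyset$.

\begin{corollary}
  \label{corollary.quiver}
  The quiver of $A$ is the union of the Hasse diagrams of
  $\preceq_1,\dots,\preceq_n$. It has no multiple arrows, and it is the transitive
  reduction of the Cartan graph.
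\end{corollary}
\begin{proof}
  The first two assertions follow from Theorem~\ref{theorem.radical} with $k=1$
  and Corollary~\ref{corollary.single}. Every edge of the Cartan graph is thus
  implied by a path in the quiver. Conversely, let $Q$ cover $P$ for $\preceq_b$. A
  path of length at least two from $P$ to $Q$ in the Cartan graph would give a
  walk with at least two moves. By Lemma~\ref{lemma.span} all of them would be at
  $b$, which is impossible for a cover.
\end{proof}

\subsection{Extensions between simple modules}
\label{ss.ext}

Descending paths describe the algebra itself. Its homological invariants are
described by ascending paths.

\begin{theorem}
  \label{theorem.ext}
  For all idempotents $P$ and $Q$,
  \[
    \sum_{k\ge0}\dim\Ext^k_A(S_P,S_Q)\,z^k=
    \sum_{P=P_0\preceq_1P_1\preceq_2\cdots\preceq_nP_n=Q}\ \
    \prod_{b=1}^nH_{[P_{b-1},P_b]_b}(z).
  \]
\end{theorem}

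We split off the factors of Theorem~\ref{theorem.pbw} one at a time. For an
interval $I\subseteq[n]$, let $A_I$ be the sum of $A_0$ and of the nonzero spaces
$f_PAf_Q$, $P\ne Q$, whose span is contained in $I$. Thus $A_{\{b\}}=A_b$ and
$A_{[n]}=A$.

\begin{lemma}
  \label{lemma.retract}
  The space $A_I$ is a subalgebra, and the sum of the remaining spaces $f_PAf_Q$
  is an ideal.
\end{lemma}
\begin{proof}
  Walks from $P$ to $P'$ and from $P'$ to $Q$ can be concatenated. By
  Lemma~\ref{lemma.span}, the span of $(P,Q)$ is then the smallest interval
  containing the spans of $(P,P')$ and $(P',Q)$. It lies in $I$ if and only if both
  of them do.
\end{proof}

The next lemma is an argument of Leray--Hirsch type. Compare Herzog's
factorization of Poincar\'e series along a retract of local
rings~\cite{Herzog}.

\begin{lemma}
  \label{lemma.split}
  Let $\Lambda=A_{[b]}$, $B=A_b$, and $C=A_{[b-1]}$. Then
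  \[
    \Ext^k_\Lambda(S_P,S_Q)\cong\bigoplus_{P'}\bigoplus_{p+q=k}
    \Ext^p_C(S_P,S_{P'})\otimes\Ext^q_B(S_{P'},S_Q).
  \]
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma.retract}, there are algebra retractions $\Lambda\to B$ and
  $\Lambda\to C$. They identify the simple modules of the three algebras. By
  Theorem~\ref{theorem.pbw}, $\Lambda\cong B\otimes_{A_0}C$. So $\Lambda$ is
  projective as a left $B$-module, and the kernel of $\Lambda\to C$ is
  $(\rad B)\Lambda$. It follows that $S_{P'}\otimes_B\Lambda\cong f_{P'}C$, whence
  \begin{equation}
    \label{equation.shapiro}
    \Ext^q_\Lambda(f_{P'}C,S_Q)\cong\Ext^q_B(S_{P'},S_Q).
  \end{equation}
  The projection $f_{P'}C\to S_{P'}$ induces a map
  \begin{equation}
    \label{equation.restriction}
    \Ext^q_\Lambda(S_{P'},S_Q)\longrightarrow\Ext^q_\Lambda(f_{P'}C,S_Q),
  \end{equation}
  which~\eqref{equation.shapiro} identifies with restriction to $B$. This map is
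  surjective, because inflation along $\Lambda\to B$ is a section of it.

  Consider $X:=\RHom_\Lambda(C,S_Q)$ in the derived category of right $C$-modules.
  Its cohomology is bounded, since the quiver of $\Lambda$ is acyclic. For every
  $C$-module $V$, adjunction gives
  \begin{equation}
    \label{equation.adjunction}
    \RHom_C(V,X)\cong\RHom_\Lambda(V,S_Q).
  \end{equation}
  Taking $V=f_{P'}C$ identifies $H^q(X)f_{P'}$ with the target
  of~\eqref{equation.restriction}. Taking $V=S_{P'}$ identifies the source with the
  space of morphisms $S_{P'}[-q]\to X$. The map~\eqref{equation.restriction} sends
  such a morphism to the image in cohomology of the generator of $S_{P'}$.

  Lift a basis of each $H^q(X)f_{P'}$ to such morphisms. Their sum is a
  quasi-isomorphism
  \[
    \bigoplus_{P',q}S_{P'}[-q]\otimes\Ext^q_B(S_{P'},S_Q)\longrightarrow X.
  \]
  The lemma now follows from~\eqref{equation.adjunction} with $V=S_P$.
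\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.ext}]
  Apply Lemma~\ref{lemma.split} for $b=n,n-1,\dots,2$, and evaluate the factor
  coming from each incidence algebra $A_b$ by~\eqref{equation.incidence}.
\end{proof}

\begin{remark}
  The coefficient of $z^2$ counts the relations in a minimal presentation of $A$
  on its quiver. There is one relation for each pair of consecutive arrows at
  positions $a<b$. In addition there are $c-1$ relations for each open interval of
  some $\preceq_b$ with $c\ge1$ connected components.
\end{remark}

\subsection{Unitriangular Boolean matrices}
\label{ss.boolean}

We return to $\U_n$. Call $(a,b,d)$ an \emph{intransitive triple} of $R$ if
$a\to b\to d$ but $a\not\to d$. A binary relation has exactly two concepts when
its complement is a nonempty rectangle. So the arrows of the quiver are labelled
by the digraphs whose intransitive triples form a nonempty set
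$X\times\{b\}\times Y$.

\begin{example}[Boolean matrices, continued]
  Among the $64$ elements of $\U_4$, there are $14$ with an intransitive triple
  through the vertex $2$, there are $14$ with one through $3$, and $4$ have both.
  All heights are at most one. The radical layers thus have dimensions $40$, $20$,
  and $4$. Exactly four ascending paths have moves at both $2$ and $3$, and all of
  them pass through the poset $\{12,34\}$. So $\K\,\U_4$ has $40$ vertices, $20$
  arrows, $4$ relations, and global dimension two.
\end{example}

\begin{proposition}
  Over any field, the Loewy length of $\K\,\U_n$ is $\lfloor(n-1)^2/4\rfloor+1$, and
  \[
    \lfloor n^2/8\rfloor\le\operatorname{gl.dim}\K\,\U_n\le\lfloor(n-1)^2/4\rfloor .
  \]
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma.interval}, an interval of $\preceq_b$ has height at most
  $\min(b-1,n-b)$. These numbers add up to $\lfloor(n-1)^2/4\rfloor$. Both upper
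  bounds then follow from Theorems~\ref{theorem.radical} and~\ref{theorem.ext}.

  Let $R$ have the edges $a\to d$ with $0<d-a\le s$, where
  $s=\lfloor(n-1)/2\rfloor$. Given $b$, list in decreasing order the vertices $a_i$
  such that $a_i<b\le a_i+s<n$, and put $d_i=a_i+s+1$.
  Then~\eqref{equation.triangular} holds. Summing over $b$ gives
  $r(R)\ge s(n-1-s)=\lfloor(n-1)^2/4\rfloor$, which settles the Loewy length.

  For the global dimension, take $1\le p\le n/2$. Let $X$ consist of the first $p$
  vertices and $Y$ of the last $p$, and call the other vertices middle ones. Let
  $P_b$ have the following edges:
  \begin{itemize}
  \item all edges from $X$ to $Y$, except those of a fixed perfect matching;
  \item all edges from $X$ to the middle vertices $c\le b$;
  \item all edges from the middle vertices $c>b$ to $Y$.
  \end{itemize}
  No two edges are consecutive, so $P_b$ is idempotent. If $b$ is a middle vertex,
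  then $P_{b-1}\prec_bP_b$, and the interval is the Boolean lattice of rank $p$, for
  which $H_L(z)=z^p$. Otherwise $P_{b-1}=P_b$. This ascending path contributes
  $z^{p(n-2p)}$ in Theorem~\ref{theorem.ext}, and the maximum of $p(n-2p)$ is
  $\lfloor n^2/8\rfloor$.
\end{proof}

Unlike the radical layers, the extension groups cannot be obtained by counting
elements independently of the field.

\begin{proposition}
  For every finite simplicial complex $\Delta$, there are an integer $n$ and
  idempotents $P,Q\in\U_n$ such that, for all $k$ and all fields $\K$,
  \[
    \Ext^k_{\K\,\U_n}(S_P,S_Q)\cong\widetilde H^{k-2}(\Delta;\K).
  \]
\end{proposition}
\begin{proof}
  Let $L$ be the lattice of faces of $\Delta$ with a top element adjoined. Take as
  vertices a first copy of $L$, then one vertex $b$, then a second copy of $L$. Let
  $R$ have all edges from the first copy to $b$ and from $b$ to the second copy.
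  Add an edge from $x$ in the first copy to $y$ in the second whenever $x\le y$.

  Then $L_b(R)\cong L$, and the other lattices $L_c(R)$ are trivial. So
  $P=\lfix(R)$ and $Q=\rfix(R)$ satisfy $P\prec_bQ$. By Lemma~\ref{lemma.span} there
  is only one ascending path from $P$ to $Q$, and it contributes $H_L(z)$. Finally,
  $\overline L$ is the barycentric subdivision of $\Delta$.
\end{proof}

\begin{problem}
  Determine the global dimension of $\K\,\U_n$ exactly. Does it depend on $\K$?
\end{problem}

\section{Orthogonal idempotents for order preserving regressive functions}
\label{section.OR}

Let $(X,\le_X)$ be a finite poset, labelled $1,\dots,N$ along a linear extension.
Let $\OR(X)$ be the $\JJ$-trivial monoid of order preserving maps $g:X\to X$ with
$x.g\le_Xx$ for all $x$. Maps act on the right. In Section~\ref{ss.branching} we
give the branching construction of~\cite[Section~4.4]{DHST}, in a form that makes
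sense for any poset. In Section~\ref{ss.orthogonal} we prove that it produces
orthogonal idempotents. A different, recursive construction, valid for all
$\mathcal R$-trivial monoids, is given in~\cite{BBBS}.

\subsection{The branching construction}
\label{ss.branching}

A subset $I\subseteq[k]$ is \emph{valid at level $k$} if, for each $x\in[k]$, the
set $\{y\in I\mid y\le_Xx\}$ has a largest element $\sup_I(x)$. The valid sets at
level $N$ are the images of the idempotents of $\OR(X)$, and they determine these
idempotents~\cite[Section~4.1]{DHST}.

Valid sets form a tree, in which the parent of $I$ at level $k$ is
$I'=I\cap[k-1]$. A valid set $I'$ at level $k-1$ always has the child
$I'\cup\{k\}$. It has the second child $I'$ exactly when $I'$ has a largest element
$b$ below $k$. At each such branching, choose an idempotent $e\in\OR(X)$ such that
\begin{equation}
  \label{equation.e}
  k.e=b,\qquad\text{and}\qquad x.e=x\ \text{ whenever $x\in I'$ or $x\not\le_Xk$.}
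\end{equation}
One choice always exists: send each $x\le_Xk$ to the largest element of $I'$ below
it, and fix all other points. In a meet semi-lattice one may instead take the map
$e_{k,b}$ of~\cite{DHST}, which sends each $x\le_Xk$ to $x\wedge b$.

For $I$ at level $k\ge1$, put
\[
  \varepsilon_I:=
  \begin{cases}
    1&\text{if $I$ is the only child of $I'$,}\\
    e&\text{if $I'$ has two children and $k\notin I$,}\\
    1-e&\text{if $I'$ has two children and $k\in I$.}
  \end{cases}
\]
Starting with $L=R=1$ at the root, define
\[
  L_I:=L_{I'}\varepsilon_I,\qquad R_I:=\varepsilon_IR_{I'},\qquad C_I:=L_IR_I.
\]

\begin{theorem}
  \label{theorem.OR}
  The elements $C_I$, for $I$ valid at level $N$, form a decomposition of the
  identity of $\K\,\OR(X)$ into primitive orthogonal idempotents.
\end{theorem}

\begin{remark}
  With the choice $e=e_{k,b}$, this is the strong form of the conjecture
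  in~\cite[Section~4.4]{DHST}. We follow the convention used there for chains, in
  which the factor $e$ belongs to the branch where $k$ is not in the image. The
  general recursion is printed there with the last two cases interchanged.
\end{remark}

\subsection{Orthogonality}
\label{ss.orthogonal}

Let $M_I$ be the submonoid of maps fixing $I$ pointwise. For $g\in M_I$ and $y\in I$,
\begin{equation}
  \label{equation.below}
  y\le_Xx\quad\Longleftrightarrow\quad y\le_Xx.g,
\end{equation}
since $g$ is order preserving and regressive.

\begin{lemma}
  \label{lemma.terms}
  For $I$ at level $k$, the element $R_I$ is a linear combination of maps $t$ such
  that $x.t=\sup_I(x).t$ for all $x\in[k]$.
\end{lemma}
\begin{proof}
  We use induction on $k$. Each term of $R_I$ is $t'$ or $et'$, with $t'$ a term of
  $R_{I'}$. For $x\in[k-1]$, the assertion follows from the induction hypothesis
  and~\eqref{equation.below} applied to $e\in M_{I'}$. For $x=k\in I$ there is
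  nothing to prove. If $k\notin I$, then $t=et'$ and $k.e=b=b.e$, where
  $b=\sup_I(k)$.
\end{proof}

\begin{lemma}
  \label{lemma.vanishing}
  If $I'$ has two children and $e$ is as in~\eqref{equation.e}, then
  \[
    (1-e)\,u\,e\,v\,R_{I'}=0\qquad\text{for all $u,v\in\K M_{I'}$.}
  \]
\end{lemma}
\begin{proof}
  It is enough to show that $egeht=geht$ for $g,h\in M_{I'}$ and each term $t$ of
  $R_{I'}$. The two maps agree on any $x\not\le_Xk$, since $e$ fixes it. Let
  $x\le_Xk$. The points $x.egeh$ and $x.geh$ lie below $k.e=b$, so they belong to
  $[k-1]$. By~\eqref{equation.below} they have the same elements of $I'$ below
  them. By Lemma~\ref{lemma.terms} they have the same image under~$t$.
\end{proof}

\begin{proposition}
  \label{proposition.multiplicative}
  For every valid $I$, the map $\theta_I:u\mapsto L_IuR_I$ is multiplicative on
  $\K M_I$.
\end{proposition}
\begin{proof}
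  This is clear at the root. Otherwise let $\varepsilon=\varepsilon_I$, which lies
  in $\K M_{I'}$, so that $\theta_I(u)=\theta_{I'}(\varepsilon u\varepsilon)$. By
  induction,
  \[
    \theta_I(uv)-\theta_I(u)\theta_I(v)
    =L_{I'}\,\varepsilon\,u\,(1-\varepsilon)\,v\,\varepsilon\,R_{I'} .
  \]
  The right side is zero if $\varepsilon=1$. It is zero by
  Lemma~\ref{lemma.vanishing} if $\varepsilon$ is $e$ or $1-e$, since in both cases
  a factor $1-e$ stands to the left of a factor $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.OR}]
  If $I'$ has a single child, then $C_I=C_{I'}$. If it has two, the corresponding
  elements are $\theta_{I'}(e)$ and $\theta_{I'}(1-e)$. By
  Proposition~\ref{proposition.multiplicative}, they are orthogonal idempotents
  with sum $\theta_{I'}(1)=C_{I'}$. Hence at each level the $C_I$ are orthogonal
  idempotents with sum $1$.

  Let $I$ be valid at level $N$. A product of regressive maps fixes $I$ pointwise
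  only if each factor does. So the indicator function of $M_I$ extends to an
  algebra morphism $\chi:\K\,\OR(X)\to\K$. By~\eqref{equation.e}, the map $e$ met at
  level $k$ on the branch leading to $I$ belongs to $M_I$ if and only if
  $k\notin I$. Thus $\chi$ takes the value $1$ on each factor of $C_I$, and
  $C_I\ne0$.

  The $C_I$ are as numerous as the idempotents of $\OR(X)$, that is, as its simple
  modules. These all have dimension one, so the $C_I$ are primitive.
\end{proof}

\begin{thebibliography}{DHST11}

\bibitem[BBBS11]{BBBS}
C.~Berg, N.~Bergeron, S.~Bhargava, and F.~Saliola.
Primitive orthogonal idempotents for $R$-trivial monoids.
\emph{J. Algebra} 348, 2011.

\bibitem[BT20]{BT}
S.~Bouc and J.~Th\'evenaz.
The algebra of Boolean matrices, correspondence functors, and simplicity.
\emph{J. Comb. Algebra} 4, 2020.

\bibitem[Cib89]{Cibils}
C.~Cibils.
Cohomology of incidence algebras and simplicial complexes.
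\emph{J. Pure Appl. Algebra} 56, 1989.

\bibitem[Den11]{Denton}
T.~Denton.
A combinatorial formula for orthogonal idempotents in the $0$-Hecke algebra of
the symmetric group.
\emph{Electron. J. Combin.} 18, 2011.

\bibitem[DHST11]{DHST}
T.~Denton, F.~Hivert, A.~Schilling, and N.~M.~Thi\'ery.
On the representation theory of finite $\JJ$-trivial monoids.
\emph{S\'em. Lothar. Combin.} 64, 2011. arXiv:1010.3455.

\bibitem[GJN20]{GJN}
V.~Gould, M.~Johnson, and M.~Naz.
Matrix semigroups over semirings.
\emph{Internat. J. Algebra Comput.} 30, 2020.

\bibitem[GW99]{GW}
B.~Ganter and R.~Wille.
\emph{Formal Concept Analysis}. Springer, 1999.

\bibitem[Her77]{Herzog}
J.~Herzog.
Algebra retracts and Poincar\'e-series.
\emph{Manuscripta Math.} 21, 1977.

\bibitem[HT09]{HT}
F.~Hivert and N.~M.~Thi\'ery.
The Hecke group algebra of a Coxeter group and its representation theory.
\emph{J. Algebra} 321, 2009.

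\bibitem[IZ90]{IZ}
K.~Igusa and D.~Zacharia.
On the cohomology of incidence algebras of partially ordered sets.
\emph{Comm. Algebra} 18, 1990.

\bibitem[MS12]{MS}
S.~Margolis and B.~Steinberg.
Quivers of monoids with basic algebras.
\emph{Compos. Math.} 148, 2012.

\bibitem[MSS15]{MSS}
S.~Margolis, F.~Saliola, and B.~Steinberg.
Combinatorial topology and the global dimension of algebras arising in
combinatorics.
\emph{J. Eur. Math. Soc.} 17, 2015.

\bibitem[Nor79]{Norton}
P.~N.~Norton.
$0$-Hecke algebras.
\emph{J. Austral. Math. Soc. Ser. A} 27, 1979.

\bibitem[Ste16]{Steinberg}
B.~Steinberg.
The global dimension of the full transformation monoid, with an appendix by
V.~Mazorchuk and B.~Steinberg.
\emph{Algebr. Represent. Theory} 19, 2016.

\bibitem[Stn18]{Stein}
I.~Stein.
The global dimension of the algebra of the monoid of all partial functions on an
$n$-set as the algebra of the EI-category of epimorphisms between subsets.
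arXiv:1801.00357, 2018.

\bibitem[Str80]{Straubing}
H.~Straubing.
On finite $\JJ$-trivial monoids.
\emph{Semigroup Forum} 19, 1980.

\end{thebibliography}

\end{document}
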